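\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prob}[Th]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\co}{\operatorname{conv}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Sumsets and mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a sharp lower bound for $|A+B_1+\dots+B_k|$, where $A$ is any finite
set in $\R^d$ and the $B_i$ are any finite $d$-dimensional sets, in terms of
$|A|$ and a ratio of mixed volumes. It contains the inequality of Matolcsi and
Ruzsa, and it answers their question on different summands without assuming
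that the convex hulls are nested.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we estimate how much a finite set in $\R^d$ must grow when
several sets of full dimension are added to it.

All summands are finite and nonempty. A set is \emph{proper $d$-dimensional} if
its affine hull is $\R^d$. We write $\co B$ for the convex hull of $B$ and $kB$
for the sum of $k$ copies of $B$.

Freiman \cite[Lemma 1.14]{Fr} showed that a proper $d$-dimensional set with $m$
elements satisfies $|A+A|\ge (d+1)m-d(d+1)/2$. This is the case $k=1$, $A=B$ of
the following result.

\begin{Th}[Matolcsi and Ruzsa \cite{MR}, Theorem 1.5]\label{mr}
If $B\subset\R^d$ is proper $d$-dimensional, $A\subset\co B$ and $|A|=m$, then
for every $k\ge1$
\begin{equation}\label{mrbound}
|A+kB|\ge m\binom{d+k}{k}-k\binom{d+k}{k+1}.
\end{equation}
\end{Th}

B\"or\"oczky, Santos and Serra \cite{BSS} found all cases of equality. Under
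the stronger assumption $B\subset A\subset\co B$ they also added to the right
side a term that depends on a triangulation of $B$; that refinement goes in a
different direction from ours. Lopez Bruch, Jing and Mudgal \cite{LJM} proved
the case $A=B$ by compressions.

In these results a single set is added repeatedly, and its convex hull has to
contain $A$. We remove both restrictions.

Matolcsi and Ruzsa asked \cite[Problem 1.8]{MR} whether $kB$ can be replaced by
$B_1+\dots+B_k$ when $A\subset\co B_1\subset\dots\subset\co B_k$. It can, and
no relation between the sets $B_i$ is needed.

\begin{Th}\label{different}
Let $B_1,\dots,B_k\subset\R^d$ be proper $d$-dimensional, and let $|A|=m$.
If each $\co B_i$ contains a translate of $A$, then
\[
|A+B_1+\dots+B_k|\ge m\binom{d+k}{k}-k\binom{d+k}{k+1}.
\]
\end{Th}

Next we weaken the inclusion itself. Put $h_A(u)=\max_{a\in A}a\cdot u$. For a
facet $F$ of $\co B$, let $u_F$ be its outer unit normal and $v_F$ its
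$(d-1)$-dimensional volume. The condition $A\subset\co B$ says that
$h_A(u_F)\le h_B(u_F)$ for every $F$. It is enough to have this on average.

\begin{Th}\label{average}
Let $B\subset\R^d$ be proper $d$-dimensional, and let $|A|=m$. If
\[
\sum_F v_F\,h_A(u_F)\le\sum_F v_F\,h_B(u_F),
\]
then \eqref{mrbound} holds for every $k\ge1$.
\end{Th}

Both statements are cases of an inequality that applies to every $A$. Let
$V(X_1,\dots,X_d)$ denote the mixed volume of $\co X_1,\dots,\co X_d$,
normalized so that $V(X,\dots,X)$ is the volume of $\co X$. It is continuous,
it is additive, monotone and translation invariant in each variable, and it is
positive if all $X_i$ are proper $d$-dimensional \cite[Section 5.1]{Sch}.

\begin{Def}
The \emph{relative width} of $A$ with respect to the proper $d$-dimensional
sets $B_1,\dots,B_k$ is
\[
\lambda(A;B_1,\dots,B_k)=
\max\frac{V(A,C_1,\dots,C_{d-1})}{V(C,C_1,\dots,C_{d-1})},
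\]
where $C,C_1,\dots,C_{d-1}$ run independently over $B_1,\dots,B_k$.
\end{Def}

Our main result is the following.

\begin{Th}\label{main}
Let $A,B_1,\dots,B_k\subset\R^d$, where $|A|=m$ and the $B_i$ are proper
$d$-dimensional. Put $\lambda=\lambda(A;B_1,\dots,B_k)$. Let $q\ge\lambda$ be a
positive integer, and
\[
\kappa=\binom{d+q+k-1}{d}\bigg/\binom{d+q-1}{d}
=\prod_{i=0}^{k-1}\left(1+\frac d{q+i}\right).
\]
Then
\begin{equation}\label{weak}
|A+B_1+\dots+B_k|\ge\binom{d+q+k}{d}+\kappa\left(m-\binom{d+q}{d}\right).
\end{equation}
If $q>\lambda$, then we have the stronger estimate
\begin{equation}\label{strict}
|A+B_1+\dots+B_k|\ge\kappa m.
\end{equation}
\end{Th}

For $q=1$ we have $\kappa=\binom{d+k}k$, and the right sides of
\eqref{mrbound} and \eqref{weak} both equal $\kappa\,(m-kd/(k+1))$. In
Theorem \ref{different} we have $\lambda\le1$ by monotonicity, and in Theorem
\ref{average} we have $\lambda\le1$ by the formula
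$V(A,B,\dots,B)=\frac1d\sum_Fv_Fh_A(u_F)$. So these two theorems follow from
Theorem \ref{main}.

Both estimates are attained for all $d,k,q$ by arbitrarily large sets. Let
every $B_i$ be $B=\{0,e_1,\dots,e_d\}$, so that $|nB|=\binom{d+n}d$, and let
$D$ be a finite subset of the interior of $\co B$. The points of $D\cup\{0\}$
are incongruent modulo $\Z^d$. Hence $A=qB\cup(D+(q-1)B)$, which has
$\lambda=q$, gives equality in \eqref{weak}, and $A=D+(q-1)B$ gives equality in
\eqref{strict}. In the second example $\lambda=q-1+\lambda(D;B)$ can be any
number in $(q-1,q)$. Thus the choice $q=\lceil\lambda\rceil$ gives the best
possible coefficient of $m$ for every value $\lambda>0$.

There are also extremal sets that are far from satisfying an inclusion. For
$d\ge2$ let $\Delta=\{0,e_1,\dots,e_{d-1}\}\subset\R^{d-1}$ and
\[
B=\{0,1,\dots,\ell\}\times\Delta,\qquad A=\{1,\dots,d\ell\}\times\{0\}.
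\]
For large $\ell$ the set $A$ is almost $d$ times too long to fit into $\co B$.
Still $\lambda=1-1/(d\ell)$, and
$|A+kB|=(d+k)\ell\binom{d+k-1}{k}=\binom{d+k}k|A|$.

Theorem \ref{main} also bears on the other question of Matolcsi and Ruzsa
\cite[Problem 1.7]{MR}, which asks for a multidimensional form of the
superadditivity theorem of Gyarmati, Matolcsi and Ruzsa \cite{GMR}. We get such
a form when the summands have a common convex hull.

\begin{Th}\label{super}
Let $k\ge2$, and let $A_1,\dots,A_k\subset\R^d$ be proper $d$-dimensional sets
with the same convex hull, whose vertex set is $B$. Let $S$ be the sum of all
of them, and $S_i$ the sum of all but $A_i$. Then
\[
|S|\ge\Bigl|\bigcup_{i=1}^k(S_i+B)\Bigr|\ge
\frac{d+k-1}{k(k-1)}\sum_{i=1}^k|S_i|-\frac d{k(k-1)}\binom{d+k-1}{d}.
\]
\end{Th}

For $d=1$ these are the constants of \cite{GMR}. Equality holds when each $A_i$
is the set $X=\{0,e_1,2e_1,\dots,\ell e_1,e_2,\dots,e_d\}$, since
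$|nX|=\binom{d+n}d+(\ell-1)\binom{d+n-1}d$. In particular, for $d\ge2$ large
cardinality alone does not give the bigger coefficient $k^{d-1}/(k-1)^d$
tentatively proposed in \cite{MR}.

The proofs in \cite{MR} and \cite{BSS} cut $A$ into pieces along a
triangulation of $B$. In our situation there is no common triangulation, and we
work with polynomials instead. Reading the size of a sumset as the dimension of
a space of polynomials is an idea of Khovanskii \cite{Kh1}; see \cite{EM,HHZ}
for later uses. Estimating such a dimension by successive hypersurface sections
is Castelnuovo's classical method. The main work, done in Sections
\ref{seczero} and \ref{secrank}, is to bound the number of independent
polynomials with exponents in $A$ that vanish on these sections.

\begin{Prob}
Describe all cases of equality in Theorem \ref{main}.
\end{Prob}

\begin{Prob}
Find a combinatorial proof of Theorem \ref{different} or Theorem \ref{average}.
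\end{Prob}

\section{Laurent polynomials}\label{secpoly}

We first fix the notation and collect the results that we shall quote.

Let $A,B_1,\dots,B_k$ and $\lambda$ be as in Theorem \ref{main}. The letters
$C,C_1,C_2,\dots$ always denote members of the list $B_1,\dots,B_k$, with
repetitions allowed. Let $G\subset\R^d$ be the group generated by $A$ and the
$B_i$, and let $\omega_1,\dots,\omega_r$ be a basis of $G$ over $\Z$. These
vectors span $\R^d$, but $r$ may be larger than $d$.

The group $T=\Hom(G,\C^*)$ is identified with $(\C^*)^r$ through the
coordinates $p(\omega_1),\dots,p(\omega_r)$. For a finite $X\subset G$ let
$L(X)$ be the space of Laurent polynomials on $T$ of the form
\[
f(p)=\sum_{x\in X}c_x\,p(x),\qquad c_x\in\C.
\]
We have $\dim L(X)=|X|$ and $L(X)L(X')\subset L(X+X')$. The set of common zeros
of $f_1,\dots,f_j$ in $T$ is $Z(f_1,\dots,f_j)$; for $j=0$ it is $T$.

A property holds for \emph{generic} polynomials if it holds outside a proper
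algebraic subset of the space of coefficients. Countably many such properties
hold simultaneously for almost all polynomials, in the sense of Lebesgue
measure.

\begin{Def}
For $Y\subset T$ let $E(Y)\subset\C^A$ be the linear span of the vectors
$(p(a))_{a\in A}$ with $p\in Y$. The \emph{rank} of $Y$ is $\rho(Y)=\dim E(Y)$.
\end{Def}

Equivalently, $\rho(Y)$ is the dimension of the space of restrictions
$L(A)|_Y$. We have $\rho(T)=m$ and $E(Y\cup Y')=E(Y)+E(Y')$.

The inequality $\rho(Z(f_1,\dots,f_j))\ge t$ says that there exist $t$ common
zeros whose vectors are independent. By Chevalley's theorem this defines a
constructible set of coefficients. Hence the rank takes one and the same value
for generic $f_i\in L(C_i)$, and we denote this value by
$\rho(C_1,\dots,C_j)$. For the same reason a finite union of such zero sets has
a generic rank.

We use three known theorems. In the first two the notation $L(X)$ is applied to
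a group $H$ in place of $G$.

\begin{Th}[Bertini]\label{bertini}
Let $H$ be a free abelian group of finite rank, and let
$X_1,\dots,X_j\subset H$ be finite sets such that each $X_i-X_i$ generates a
group of rank greater than $j$. For generic $f_i\in L(X_i)$ the common zeros in
$\Hom(H,\C^*)$ form a nonempty irreducible variety of codimension $j$.
\end{Th}

This is Bertini's irreducibility theorem \cite[Th\'eor\`eme 6.3]{Jou} applied
$j$ times. Indeed, the map to projective space given by the monomials of $X_i$
has fibres of codimension greater than $j$, so the image of a subvariety of
codimension $i-1$ has dimension at least 2. See also \cite{Kh2}.

\begin{Th}[Bernstein \cite{Be}]\label{bernstein}
Let $H\subset\R^d$ be a lattice of rank $d$, with dual lattice
$\Lambda=\{z\in\R^d:x\cdot z\in\Z\text{ for all }x\in H\}$. Let
$X_1,\dots,X_d\subset H$ be finite and $f_i\in L(X_i)$. The number of isolated
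common zeros of $f_1,\dots,f_d$ in $\Hom(H,\C^*)=\C^d/\Lambda$ is at most
$d!\,V(X_1,\dots,X_d)\det\Lambda$. For generic $f_i$ this is the exact number
of all common zeros.
\end{Th}

\begin{Th}[Ax \cite{Ax}, Theorem 3]\label{ax}
Let $y_1,\dots,y_r$ be holomorphic functions on a connected complex manifold,
whose Jacobian matrix has generic rank $n$. If no nontrivial integer
combination of them is constant, then the field
$\C(y_1,\dots,y_r,e^{y_1},\dots,e^{y_r})$ has transcendence degree at least
$r+n$ over $\C$.
\end{Th}

The position of $G$ in $\R^d$ enters through the map
\[
\psi:\C^d\to T,\qquad \psi(z)(x)=\exp(2\pi\ii\,x\cdot z),
\]
where the dot product is bilinear. We write $\tilde f=f\circ\psi$. Since the
vectors $(1,x)$, $x\in C$, span $\C^{d+1}$, for every $z\in\C^d$ the linear map
\begin{equation}\label{jet}
L(C)\to\C\times\C^d,\qquad f\mapsto\bigl(\tilde f(z),\nabla\tilde f(z)\bigr)
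\end{equation}
is surjective.

\begin{Lemma}\label{dense}
Let $0\le j<d$, and let $\mathcal G$ be a subset of full measure of
$\mathcal F=L(C_1)\times\dots\times L(C_j)$. There are
$(f_1,\dots,f_j)\in\mathcal G$ and a nonempty connected complex manifold
$M\subset\C^d$ of dimension $d-j$ such that

a) at each point of $M$ the functions $\tilde f_1,\dots,\tilde f_j$ vanish and
have independent gradients;

b) if $g$ is a Laurent polynomial and $\tilde g$ vanishes on $M$, then $g$
vanishes on $Z(f_1,\dots,f_j)$.
\end{Lemma}

\begin{proof}
By Theorem \ref{bertini} we may assume that $Z(f_1,\dots,f_j)$ is irreducible
of dimension $r-j$ for every member of $\mathcal G$.

Call $z$ a \emph{good zero} of $f=(f_1,\dots,f_j)$ if the $\tilde f_i$ vanish
at $z$, their gradients at $z$ are independent, and the span of these gradients
contains no nonzero element of $G$. We first find a member of $\mathcal G$ with
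a good zero. For $j=0$ there is nothing to do.

Let $\mathcal F_0\subset\mathcal F$ be the subspace where all $\tilde f_i(0)$
are 0. The map \eqref{jet} is surjective, $j<d$ and $G$ is countable, so 0 is a
good zero of almost every $f\in\mathcal F_0$. For $z\in\C^d$ define
$f^z\in\mathcal F$ by $f^z(p)=f(p\,\psi(-z))$. If 0 is a good zero of $f$, then
$z$ is a good zero of $f^z$. Moreover, the map
\[
\mathcal F_0\times\C^d\to\mathcal F,\qquad (f,z)\mapsto f^z
\]
is then a submersion near $(f,0)$: the image of its derivative contains
$\mathcal F_0$, and it maps onto $\mathcal F/\mathcal F_0=\C^j$ because the
gradients are independent. The preimage of a null set under a submersion is
null. Hence some member of $\mathcal G$ has a good zero $z_0$. Fix this member,
and let $M$ be a small connected neighbourhood of $z_0$ in the common zero set
of the $\tilde f_i$. Then a) holds.

Consider the functions $y_l=2\pi\ii\,\omega_l\cdot z$ on $M$. Their Jacobian
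matrix has rank $d-j$. If $x\in G$ and $x\cdot z$ is constant on $M$, then $x$
lies in the span of the gradients at $z_0$, so $x=0$. Thus Theorem \ref{ax}
applies. The field $\C(y_1,\dots,y_r)$ has transcendence degree at most $d$, so
$\C(e^{y_1},\dots,e^{y_r})$ has transcendence degree at least
$r+(d-j)-d=r-j$. In other words, the Zariski closure of $\psi(M)$ has dimension
at least $r-j$. It lies in the irreducible variety $Z(f_1,\dots,f_j)$ of
dimension $r-j$, so the two coincide. This is b).
\end{proof}

\section{A zero estimate}\label{seczero}

Here we show that a polynomial with exponents in $A$ cannot vanish on many
generic sections. This is the only place where the definition of $\lambda$ is
used.

\begin{Lemma}\label{key}
Let $0\le j<d$, and let $s\ge\lambda$ be a positive integer. For generic
$f_i\in L(C_i)$, $1\le i\le j$, and $w_1,\dots,w_s\in L(C)$, the sets
\[
Y=Z(f_1,\dots,f_j),\qquad Y'=Y\cap Z(w_1\cdots w_s)
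\]
satisfy $\rho(Y')\ge\rho(Y)-1$. If $s>\lambda$, then $\rho(Y')=\rho(Y)$.
\end{Lemma}

The proof is guided by the principle, due to Gelfond and Kazarnovskii (see
\cite{Ka}), that mixed volumes measure the density of zeros of exponential
sums. We do not rely on their results, but approximate $G$ by lattices.

\begin{proof}
Let $t$ be the generic value of $\rho(Y)-\rho(Y')$, and suppose that $t\ge1$.
We have to prove that $s\le\lambda$, and that $s<\lambda$ if $t\ge2$. Write
$w=w_1\cdots w_s$, and put $C_i=C$ for $j<i<d$.

\emph{First step: approximation.} Take homomorphisms $\varphi_\nu:G\to\Q^d$,
$\nu=1,2,\dots$, with $\varphi_\nu(\omega_l)\to\omega_l$ for each $l$. After
dropping finitely many, all sets $\varphi_\nu(B_i)$ are proper $d$-dimensional.
Then $\varphi_\nu(G)$ is a lattice of rank $d$; let $\Lambda_\nu$ be its dual.
Define
\[
\psi_\nu:\C^d/\Lambda_\nu\to T,\qquad
\psi_\nu(z)(x)=\exp(2\pi\ii\,\varphi_\nu(x)\cdot z).
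\]
As maps on $\C^d$, the $\psi_\nu$ tend to $\psi$ locally uniformly. The map
$f\mapsto f\circ\psi_\nu$ takes $L(X)$ linearly onto $L(\varphi_\nu(X))$. Put
\[
V_\nu(X)=V\bigl(\varphi_\nu(X),\varphi_\nu(C_1),\dots,\varphi_\nu(C_{d-1})\bigr).
\]

Call a system $(f_1,\dots,f_{d-1},w_1,\dots,w_s)$ with $f_i\in L(C_i)$ and
$w_i\in L(C)$ \emph{regular} if, for every $\nu$, the set
\[
\Gamma_\nu=\{z\in\C^d/\Lambda_\nu:\ f_i(\psi_\nu(z))=0\text{ for }1\le i<d\}
\]
is an irreducible curve on which $w\circ\psi_\nu$ has exactly
$s\,d!\,V_\nu(C)\det\Lambda_\nu$ zeros. Almost every system is regular. This
follows from Theorems \ref{bertini} and \ref{bernstein}, together with the
remark that almost every choice of one factor of $w$ avoids the finitely many
zeros of another.

\emph{Second step: choice of the polynomials.} By Fubini's theorem, for almost
every $(f_1,\dots,f_j)$ there are $w_1,\dots,w_s$ such that
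$\rho(Y)-\rho(Y')=t$ and almost every $(f_{j+1},\dots,f_{d-1})$ completes them
to a regular system. We fix such $f_1,\dots,f_j,w_1,\dots,w_s$, together with a
manifold $M$, as provided by Lemma \ref{dense}.

There are $g_1,\dots,g_t\in L(A)$ that vanish on $Y'$ and are linearly
independent on $Y$. Also $w$ is not identically zero on $Y$, since $Y'\ne Y$.
By property b), the functions $\tilde g_i$ are linearly independent on $M$, and
$\tilde w$ is not identically zero there. As $M$ is connected, the open set
$M_0\subset M$ where $\tilde g_1\tilde w\ne0$ is nonempty.

If $t=1$, put $g=g_1$ and take any $z_1\in M_0$. If $t\ge2$, then
$\tilde g_2/\tilde g_1$ is not locally constant on $M_0$, by the identity
theorem. In this case take $z_1\in M_0$ where its differential along $M$ is not
zero, let $c$ be its value at $z_1$, and put $g=g_2-cg_1$. Then
$\tilde g(z_1)=0$, and the gradients of $\tilde f_1,\dots,\tilde f_j,\tilde g$
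at $z_1$ are independent.

In both cases $g\in L(A)$ vanishes on $Y'$. By \eqref{jet} we can choose
$f_{j+1},\dots,f_{d-1}\in L(C)$ so that the following hold at $z_1$.
\begin{enumerate}
\item[(i)] The functions $\tilde f_1,\dots,\tilde f_{d-1}$ vanish and have
independent gradients, and $\tilde w\ne0$.
\item[(ii)] If $t=1$, then $\tilde g\ne0$. If $t\ge2$, then $\tilde g=0$ and
the Jacobian determinant of $(\tilde f_1,\dots,\tilde f_{d-1},\tilde g)$ is not
zero.
\end{enumerate}
By the implicit function theorem, a point with these properties still exists
after a small change of $f_{j+1},\dots,f_{d-1}$. So we may also assume that our
system is regular.

\emph{Third step: counting zeros.} By the implicit function theorem again, for
large $\nu$ there is a point at which (i) and (ii) hold with $\psi_\nu$ in
place of $\psi$. In either case of (ii) it follows that $g\circ\psi_\nu$ is not
identically zero on $\Gamma_\nu$. This curve is irreducible, so
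$g\circ\psi_\nu$ has finitely many zeros on it, and by Theorem \ref{bernstein}
their number is at most $d!\,V_\nu(A)\det\Lambda_\nu$.

Every zero of $w\circ\psi_\nu$ on $\Gamma_\nu$ is among them, because
$\psi_\nu$ maps it into $Y'$. Call the remaining ones \emph{extra zeros}, and
let $N_\nu$ be their number. Then
\[
N_\nu\le d!\,\bigl(V_\nu(A)-sV_\nu(C)\bigr)\det\Lambda_\nu.
\]
The continuity of mixed volumes and the definition of $\lambda$ give
\begin{equation}\label{density}
0\le\limsup_{\nu\to\infty}\frac{N_\nu}{\det\Lambda_\nu}
\le d!\,(\lambda-s)\,V(C,C_1,\dots,C_{d-1}).
\end{equation}
Hence $s\le\lambda$.

\emph{Fourth step: many extra zeros.} Let $t\ge2$. It remains to show that the
upper limit in \eqref{density} is positive.

For $\theta_1,\dots,\theta_r\in\R$, $\eta_1,\dots,\eta_r\in\R^d$ and $z\in\C^d$
consider the point $p\in T$ with coordinates
\[
p(\omega_l)=\exp\bigl(2\pi\ii(\theta_l+\eta_l\cdot z)\bigr).
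\]
For $\theta_l=0$ and $\eta_l=\omega_l$ this is $\psi(z)$. By (i), (ii) and the
implicit function theorem there is a positive integer $K$ with the following
property. Whenever $|\theta_l|\le1/K$ and $|\eta_l-\omega_l|\le1/K$ for all
$l$, there is a $z$ with $|z-z_1|<1$ for which
\[
f_1(p)=\dots=f_{d-1}(p)=g(p)=0,\qquad w(p)\ne0.
\]
Note that $K$ does not depend on $\nu$.

Take $\nu$ so large that $\eta_l=\varphi_\nu(\omega_l)$ is an admissible
choice. Let $U_\nu$ be the set of those $u\in\R^d/\Lambda_\nu$ for which every
$\eta_l\cdot u$ is within $1/K$ of an integer. The usual pigeonhole argument
for Bohr sets shows that its measure is at least $K^{-r}\det\Lambda_\nu$.
Indeed, split $\R^d/\Lambda_\nu$ into $K^r$ classes according to the intervals
$[i/K,(i+1)/K)$ that contain the fractional parts of the numbers
$\eta_l\cdot u$; the largest class has a translate inside $U_\nu$.

For $u\in U_\nu$ choose $\theta_l\equiv\eta_l\cdot u\pmod 1$ with
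$|\theta_l|\le1/K$. Then $p=\psi_\nu(u+z)$, so there is an extra zero
$\zeta=u+z$ with $|z-z_1|<1$. Consequently $U_\nu$ is covered by the unit balls
around the points $\operatorname{Re}(\zeta-z_1)$, where $\zeta$ runs over the
extra zeros. Each of these balls has measure at most $2^d$, so
\[
N_\nu\ge2^{-d}K^{-r}\det\Lambda_\nu.
\]
Now \eqref{density} gives $s<\lambda$.
\end{proof}

\section{The rank of a generic section}\label{secrank}

We now estimate the numbers $\rho(C_1,\dots,C_j)$. Fix a positive integer
$q\ge\lambda$. To treat \eqref{weak} and \eqref{strict} together, let
$\varepsilon\in\{0,1\}$, where the value 0 is allowed only if $q>\lambda$. Put
\[
\mu=\left(m-\varepsilon\binom{d+q}{d}\right)\bigg/\binom{d+q-1}{d}.
\]

\begin{Lemma}\label{step}
Let $0\le j<d$, $n=d-j$ and $N=n+q-1$. Then
\[
N\rho(C_1,\dots,C_j,C)\ge n\rho(C_1,\dots,C_j)-\varepsilon\binom N{n-1}.
\]
\end{Lemma}

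We shall intersect $N$ hypersurfaces, $n$ at a time. For hyperplanes this is
the interpolation scheme of Chung and Yao \cite{CY}. The final count is a
linear version of Shearer's inequality.

\begin{proof}
Take generic $f_i\in L(C_i)$ and $w_1,\dots,w_N\in L(C)$. For
$I\subset\{1,\dots,N\}$ put
\[
E_I=E\Bigl(Z(f_1,\dots,f_j)\cap\bigcap_{i\in I}Z(w_i)\Bigr).
\]
Thus $\dim E_\emptyset=\rho(C_1,\dots,C_j)$ and
$\dim E_{\{i\}}=\rho(C_1,\dots,C_j,C)$, and $E_I\subset E_{\{i\}}$ for
$i\in I$.

If $|I|\le n-1$, then $j+|I|<d$, and we can apply Lemma \ref{key} with
$s=N-|I|$ to the inclusion
\[
\sum_{i\notin I}E_{I\cup\{i\}}\subset E_I.
\]
For $|I|\le n-2$ we have $s\ge q+1>\lambda$, so the two spaces are equal. For
$|I|=n-1$ we have $s=q$, so the codimension is at most $\varepsilon$.

It follows that $E_\emptyset$ is spanned by the spaces $E_J$ with $|J|=n$,
together with at most $\varepsilon$ further vectors from each $E_I$ with
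$|I|=n-1$. Select a basis of $E_\emptyset$ from this spanning set. Apart from
at most $\varepsilon\binom N{n-1}$ exceptions, each basis vector lies in at
least $n$ of the spaces $E_{\{i\}}$, and each exceptional one lies in at least
$n-1$ of them. On the other hand, $E_{\{i\}}$ contains at most
$\dim E_{\{i\}}$ basis vectors. Summing over $i$ we get the lemma.
\end{proof}

\begin{Lemma}\label{rank}
For $0\le j\le d$ and $n=d-j$ we have
\[
\rho(C_1,\dots,C_j)\ge\varepsilon\binom{n+q}{n}+\mu\binom{n+q-1}{n}.
\]
\end{Lemma}

\begin{proof}
Denote the right side by $R_n$. For $j=0$ both sides equal $m$. If $n\ge1$ and
$N=n+q-1$, then
\[
n\binom{N+1}n=(N+1)\binom N{n-1},\qquad n\binom Nn=N\binom{N-1}{n-1},
\]
and therefore $nR_n-\varepsilon\binom N{n-1}=NR_{n-1}$. So Lemma \ref{step}
carries the estimate from $j$ to $j+1$.
\end{proof}

\section{From ranks to sumsets}

The last ingredient bounds the size of the sumset by a sum of ranks.

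\begin{Lemma}\label{sum}
We have
\[
|A+B_1+\dots+B_k|\ge\sum_{j=0}^d\ \sum_{k\ge i_1\ge\dots\ge i_j\ge1}
\rho(B_{i_1},\dots,B_{i_j}),
\]
where the term with $j=0$ is $m$.
\end{Lemma}

\begin{proof}
Take polynomials $f_{i,j}\in L(B_i)$ for $1\le i\le k$, $1\le j\le d$. For a
sequence $\sigma=(i_1,\dots,i_j)$ of length $j\le d$ put
\[
Y_\sigma=Z(f_{i_1,1},\dots,f_{i_j,j}).
\]
Almost every choice has the following properties, and we fix one. First,
$\rho(Y_\sigma)=\rho(B_{i_1},\dots,B_{i_j})$ for all $\sigma$. Second, if
$j<d$, then $Y_\sigma$ is nonempty and irreducible (Theorem \ref{bertini}), and
no $f_{i,j+1}$ vanishes identically on it.

For $0\le l\le k$ put
\[
H_l(\sigma)=\dim L(A+B_1+\dots+B_l)|_{Y_\sigma}.
\]
Then $H_0(\sigma)=\rho(Y_\sigma)$, and $H_k(\emptyset)$ is the cardinality we
want. Multiplication by a monomial, which vanishes nowhere, shows that
\begin{equation}\label{trivial}
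H_l(\sigma)\ge\rho(Y_\sigma).
\end{equation}

Let $j<d$ and $l\ge1$, and write $\sigma l$ for the sequence
$(i_1,\dots,i_j,l)$. Restriction from $Y_\sigma$ to $Y_{\sigma l}$ maps a space
of dimension $H_l(\sigma)$ onto one of dimension $H_l(\sigma l)$. Its kernel
contains
\[
f_{l,j+1}\,L(A+B_1+\dots+B_{l-1})\big|_{Y_\sigma}.
\]
This space has dimension $H_{l-1}(\sigma)$, because $Y_\sigma$ is irreducible
and $f_{l,j+1}$ is not identically zero on it. Hence
$H_l(\sigma)\ge H_{l-1}(\sigma)+H_l(\sigma l)$, and by induction on $l$
\[
H_l(\sigma)\ge\rho(Y_\sigma)+\sum_{i=1}^lH_i(\sigma i).
\]
Starting from $H_k(\emptyset)$, we apply this inequality until the sequences
reach length $d$, and for those we use \eqref{trivial}. Every nonincreasing
sequence of length at most $d$ contributes its rank exactly once.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The inner sum in Lemma \ref{sum} has $\binom{k+j-1}j$ terms. By Lemma
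\ref{rank}, the cardinality of $A+B_1+\dots+B_k$ is therefore at least
\[
\sum_{j=0}^d\binom{k+j-1}{j}
\left(\varepsilon\binom{d-j+q}{d-j}+\mu\binom{d-j+q-1}{d-j}\right).
\]
This is the coefficient of $x^d$ in
\[
(1-x)^{-k}\bigl(\varepsilon(1-x)^{-q-1}+\mu(1-x)^{-q}\bigr),
\]
so it equals
\[
\varepsilon\binom{d+q+k}{d}+\mu\binom{d+q+k-1}{d}
=\varepsilon\binom{d+q+k}{d}+\kappa\left(m-\varepsilon\binom{d+q}{d}\right).
\]
The choice $\varepsilon=1$ gives \eqref{weak}. If $q>\lambda$, the choice
$\varepsilon=0$ gives \eqref{strict}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
We have $B\subset A_i$, so $S_i+B\subset S$. The convex hull of $S_i$ is the
dilate of $\co B$ by the factor $k-1$, hence $\lambda(S_i;B)=k-1$. Apply
\eqref{weak} to $S_i$ with the single summand $B$ and $q=k-1$. We get
\begin{align*}
|S_i+B|&\ge\binom{d+k}d+\frac{d+k-1}{k-1}\left(|S_i|-\binom{d+k-1}d\right)\\
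&=\frac{d+k-1}{k-1}\,|S_i|-\frac d{k(k-1)}\binom{d+k-1}d.
\end{align*}
The union of the sets $S_i+B$ has at least as many elements as these sets have
on average, and the theorem follows.
\end{proof}

\end{document}
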